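\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Arithmetic Monodromy in the Joint Spectrum of the Euler Tops\\ of Compact Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact simple Lie group carries a standard integrable system, the argument shift system or generalized Euler top. On a regular adjoint orbit it has one degree of freedom for each positive root. We determine its classical and quantum monodromy group up to finite index, for every regular shift and every regular orbit outside finitely many hyperplanes. The group is arithmetic, and a subgroup of finite index is generated by explicit transvections read off from a reduced word of the longest Weyl group element. For $E_8$ it is commensurable with $\Sp(112,\Z)$. It follows that the weights are the only quantum numbers that can be assigned globally. For $SU(n)$ this leaves $n-1$ out of $n(n-1)/2$. Joint spectra of this kind occur within the energy levels of the isotropic harmonic oscillator.
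\end{abstract}

\maketitle

How many quantum numbers can an integrable system lose? Consider $N$ commuting operators whose symbols form a Liouville integrable system $F$ with compact connected fibres. Near a regular value $b$ of $F$ the differentials of the action variables form a lattice $V_b\cong\Z^N$. The semiclassical joint spectrum looks locally like the dual lattice. Transport of $V_b$ around loops of regular values generates a subgroup $\Gamma\subset GL(N,\Z)$, the \emph{monodromy group} \cite{Duistermaat}. The same group governs the transport of a cell of the joint spectrum \cite{CD,VuNgoc}. A quantum number extends over the whole regular spectrum only if $\Gamma$ fixes the corresponding action.

The basic source of monodromy is a focus-focus singularity, which contributes one unipotent matrix \cite{Zung}. Many examples are reviewed in \cite{MBE}. Dullin and Waalkens found such a defect in the hydrogen atom, for the commuting operators that come from spheroidal coordinates, and they proposed to look for defects in other superintegrable systems \cite{DW}. With more degrees of freedom much less is known. Spectral curves have been used to compute monodromy around particular singular values \cite{Audin,BD,GSM}. A Tavis--Cummings system with three degrees of freedom was recently found to have monodromy group $SL(2,\Z)$ \cite{EGMS}. For \emph{complex} families of curves, arithmetic monodromy is classical \cite{ACampo,Beauville,Janssen}. Those results do not decide the question for a real system, where only loops of values attained on the real phase space count.

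A degenerate energy level with a hidden symmetry group $K$ is a representation of $K$. The standard way to resolve it by commuting observables, available for every $K$, is the argument shift method of Mishchenko and Fomenko \cite{MF}. In this article we determine the monodromy group of this system, up to finite index, for all compact simple $K$. Apart from the case $K=SU(3)$ it is not solvable, and it destroys every quantum number that is not a weight.

\medskip
{\em The argument shift system.}
Let $K$ be compact, simply connected and simple, of rank $r\ge2$ and with $N$ positive roots. Let $\fg$ be its complexified Lie algebra and $\fp=\ii\,\mathrm{Lie}(K)$ the space of Hermitian elements. Fix an invariant form $(\cdot,\cdot)$ that is positive on $\fp$, and a Cartan subalgebra $\fh$ with real part $\fa=\fh\cap\fp$. Roots are viewed as vectors in $\fa$, with $\alpha(t)=(\alpha,t)$ and $\alpha^\vee=2\alpha/(\alpha,\alpha)$. We write $\alpha_i$, $s_i$ and $\omega_i$ for the simple roots, simple reflections and fundamental weights. The Weyl group is $W$, its longest element is $w_0$, and $C\subset\fa$ is the open positive chamber.

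Fix $\mu,\nu\in C$. The phase space is the orbit $O=\Ad(K)\nu\subset\fp$, of dimension $2N$. A function $f$ generates the flow $\dot X=\ii[\nabla f,X]$. Let $\chi=(\chi_1,\dots,\chi_r)$ be real homogeneous generators of the invariant polynomials on $\fg$. Here $\chi_1(X)=(X,X)$, and the degrees satisfy $d_j\geq3$ for $j\ge2$ and $\sum_j(d_j-1)=N$. With $L(\lambda)=X+\lambda\mu$, expand
\begin{equation}\label{eq:F}
\chi_j(L(\lambda))=\chi_j(\nu)+\sum_{q=1}^{d_j-1}F_{jq}(X)\lambda^q+\chi_j(\mu)\lambda^{d_j}.
\end{equation}
The coefficients $F_{jq}$ form an integrable system $F:O\to\R^N$ \cite{MF}. Write
\[
X=X_\fa+\sum_{\alpha>0}(x_\alpha E_\alpha+\bar x_\alpha E_{-\alpha}),\qquad (E_\alpha,E_{-\alpha})=1 .
\]
The linear integrals $F_{j,d_j-1}=(\nabla\chi_j(\mu),X)$ span the components of $X_\fa$. The quadratic integrals give the Euler top Hamiltonians $\sum_{\alpha>0}\alpha(\mu')|x_\alpha|^2/\alpha(\mu)$, for $\mu'\in\fa$. We denote by $B$ the set of regular values in $F(O)$.

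Our only further assumption is the non-resonance condition
\begin{equation}\label{eq:nonres}
\text{the $N$ numbers } -\alpha(\nu)/\alpha(\mu),\ \alpha>0, \text{ are pairwise distinct.}
\end{equation}
For any given $\mu$ it excludes finitely many hyperplanes of $\nu$.

\medskip
{\em The monodromy group.}
Order the numbers in \eqref{eq:nonres} as $\lambda_1<\dots<\lambda_N<0$. At these parameters the line $\nu+\lambda\mu$ crosses the walls, one at a time. It passes through chambers $u_0C=-C,\ u_1C,\dots,u_NC=C$, where $u_k=u_{k-1}s_{i_k}$. The sequence $(i_1,\dots,i_N)$ is a reduced word for $w_0$. The root that vanishes at $\lambda_k$ is $\beta_k=u_k\alpha_{i_k}$.

Put $a_k=\alpha_{i_k}^\vee$. On the lattice $V=\Z^N$ with basis $e_1,\dots,e_N$ define a linear map $\partial:V\to\fa$ and a nondegenerate bilinear form $S$ by
\begin{equation}\label{eq:S}
\partial e_k=a_k,\qquad
S(e_k,e_l)=\begin{cases}(a_k,a_l),&k<l,\\ \tfrac12(a_k,a_k),&k=l,\\ 0,&k>l.\end{cases}
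\end{equation}
Then $S(x,y)+S(y,x)=(\partial x,\partial y)$, so $S$ is skew on $V_0=\ker\partial$. Let
\[
\mathcal G=\{g\in GL(V):\ \partial g=\partial\ \text{ and $g$ preserves }S\}.
\]
If the letter $i_k$ occurs again after position $k$, let $k^+$ be its next position and put
\begin{equation}\label{eq:T}
\delta_k=e_k-e_{k^+},\qquad T_k(x)=x-\frac{2S(x,\delta_k)}{(a_k,a_k)}\,\delta_k .
\end{equation}
The $N-r$ vectors $\delta_k$ are a basis of $V_0$, and $T_k\in\mathcal G$. Up to conventions, the $T_k$ are the transvections attached to a reduced word by Shapiro, Shapiro, Vainshtein and Zelevinsky \cite{SSVZ} in the simply laced case; see \cite{Zelevinsky} for the other types. In that work their reduction modulo two is used to count components of real double Bruhat cells. Finally, let $r_0$ be the dimension of the fixed space of $w_0$ in $\fa$, and put $2h=N-r-r_0$.

\begin{theorem}
Assume \eqref{eq:nonres}. Then $B$ is connected and every fibre over $B$ is a single torus. At a point of $B$ there is a basis $e_1,\dots,e_N$ of the action lattice in which the following statements hold.
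\begin{enumerate}
\item[(i)] The monodromy group satisfies $\langle T_k\rangle\subset\Gamma\subset\mathcal G$, and both inclusions have finite index.
\item[(ii)] The group $\Gamma$ is an arithmetic subgroup of an extension of $\Sp(2h)$ by a unipotent group of dimension $2hr_0+r_0(r_0+1)/2$. In particular, if $w_0=-1$ then $\Gamma$ is commensurable with $\Sp(N-r,\Z)$.
\item[(iii)] The actions fixed by $\Gamma$ form a lattice of rank $r$. Up to additive constants they are linear functions of $X_\fa$.
\end{enumerate}
\end{theorem}

The numbers are as follows.
\[
\begin{array}{c|cccccccc}
 & SU(n) & B_r,\,C_r & D_r & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
N & n(n-1)/2 & r^2 & r(r-1) & 6 & 24 & 36 & 63 & 120\\
r_0 & \lfloor (n-1)/2\rfloor & 0 & r \bmod 2 & 0&0&2&0&0\\
h & \lfloor (n-2)^2/4\rfloor & r(r-1)/2 & \lfloor r(r-2)/2\rfloor & 2&10&14&28&56
\end{array}
\]
For $SU(3)$ the group $\mathcal G$ is infinite cyclic, as is the monodromy group in hydrogen. In every other case $h\ge1$, so $\Gamma$ contains a non-abelian free group.

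\medskip
{\em The origin of the defects.}
The eigenvalues of $L(\lambda)$ have $N$ branch points in the upper half plane. We will write the actions as integrals from the real axis to these points. For $SU(n)$ such periods have been related to Stokes matrices in \cite{ANXZ}. A loop of regular values braids the branch points, and every such braid preserves $\partial$ and $S$. This gives the upper bound on $\Gamma$.

The main difficulty is to show that enough braids occur on the given real orbit. For each $k$ we move $X$ inside a Levi subalgebra chosen for that $k$. On this subalgebra $(\lambda_k,\lambda_{k^+})$ deforms into the interval where a certain Hermitian pencil is positive definite. A root system argument forces the interval to close up. At that moment its two ends collide and leave the real axis, as in a Hamiltonian Hopf bifurcation. A small loop around the resulting singular value has monodromy $T_k^{\pm1}$. The mechanism is the same in all Lie types. The proofs are in the Methods section.

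\medskip
{\em The joint spectrum.}
The polynomials $F_{jq}$ are the symbols of commuting elements $\hat F_{jq}$ of the enveloping algebra of $\fg$ \cite{Rybnikov,FFTL}. For real $\mu$ these can be chosen self-adjoint \cite[Lemma 2]{FFR}. Suppose that $\nu$ is also an integral weight, and put $\hbar=1/m$ with $m=1,2,\dots$. By the Borel--Weil theorem, the operators $\hbar^{d_j-q}\hat F_{jq}$ on the irreducible representation of highest weight $m\nu$ are commuting Toeplitz operators on $O$. Their principal symbols are the $F_{jq}$.

Since the regular fibres are connected, the Bohr--Sommerfeld theorem of Charles \cite{Charles} applies near every point of $B$. It says that, up to $O(\hbar^2)$, the joint eigenvalues are the points $b$ with
\[
I(b)+\hbar I^{(1)}(b)\in\hbar\Z^N .
\]
Here $I$ is a system of local actions and $I^{(1)}$ is smooth. To leading order, the edges of a lattice cell are therefore $\hbar$ times a basis dual to $\ud I$. For small $\hbar$, a cell carried around a loop in $B$ changes by the inverse transpose of the classical monodromy matrix, as in \cite{VuNgoc}. So the quantum monodromy group is $\Gamma$ in its dual representation.

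By a global quantum number we mean a labelling that is an integer affine function of the local labels in every one of these lattice charts. Its linear part is fixed by $\Gamma$. By (iii) there are exactly $r$ independent global quantum numbers, and the weights provide them. For $E_8$ only $8$ of the $120$ local quantum numbers survive.

These spectra occur in a familiar superintegrable system. The isotropic oscillator in $n^2$ dimensions has a $U(n)\times U(n)$ symmetry. Its Hilbert space is the multiplicity-free sum of the products $R\otimes R^*$, where $R$ runs over the irreducible polynomial representations of $U(n)$. Take the $n(n+1)/2$ Gelfand--Tsetlin operators of the second factor, which include the energy. Add the $n(n-1)/2$ operators $\hat F_{jq}$ of the first factor. This is a quantum integrable system containing the oscillator. Fixing the eigenvalues of the first set of operators leaves one irreducible representation of $SU(n)$. For $n\ge4$, the non-resonant layers of this joint spectrum therefore have non-solvable arithmetic monodromy in the semiclassical limit.

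\vspace{2ex}
\centerline{\bf Conclusions}
\vspace{1ex}

The defects in the joint spectrum of a generalized Euler top generate an arithmetic group, which up to finite index is the full automorphism group of the data \eqref{eq:S}. Unlike the defect of hydrogen, which appears only beyond a threshold, they are present for every non-resonant choice of parameters. For $SU(n)$ the fraction of quantum numbers that can be defined globally is $2/n$. Any labelling of all eigenstates, such as the labelling by a crystal \cite{HKRW}, must therefore fail to be a lattice chart somewhere.

We have not computed the index of $\Gamma$ in $\mathcal G$, and we have not proved that $\Gamma=\langle T_k\rangle$. Resonant and singular orbits are not covered. Neither are Gaudin systems with several spins, of which the hydrogen system of \cite{DW} is the simplest. There the answer must depend on the parameters.

\vspace{2ex}
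\centerline{\bf Methods}
\vspace{1ex}

{\em Regular values.}
For $b\in\R^N$ let $c_b(\lambda)\in\C^r$ be the polynomial curve given by the right-hand side of \eqref{eq:F}, with $b_{jq}$ in place of $F_{jq}$. The map $\chi$ identifies $\fh/W$ with $\C^r$. Define the discriminant $\Delta$ on $\C^r$ by $\Delta(\chi(t))=\prod_{\alpha>0}\alpha(t)^2$. It is squarefree, and its differential vanishes at $\chi(t)$ whenever $t$ lies on two or more walls. Put
\[
D_b(\lambda)=\Delta(c_b(\lambda)).
\]
This is a real polynomial of degree $2N$. For $b\in F(O)$ it is non-negative on $\R$. Let $B^\circ$ be the set of $b\in F(O)$ for which all its roots are simple, and let $O^\circ=F^{-1}(B^\circ)$. For $b\in B^\circ$ no root is real, so exactly $N$ roots lie in the upper half plane.

An element of $\fg$ is \emph{singular} if its centralizer has dimension greater than $r$. The singular elements have codimension three. We use Bolsinov's criterion: $X\in O$ is a critical point of $F$ if and only if $X+\lambda\mu$ is singular for some $\lambda\in\C$ \cite{Bolsinov,BO}. The critical set is studied further in \cite{BO}, and we claim no novelty for the connectedness statements below. Recall that removing a closed semialgebraic set of codimension at least two from a connected manifold leaves it connected, and induces a surjection on fundamental groups.

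\begin{lemma}\label{lem:codim}
We have $B^\circ\subset B$. Both $O\setminus O^\circ$ and $B\setminus B^\circ$ have codimension at least two. This holds also for $r=1$, and without \eqref{eq:nonres}.
\end{lemma}

\begin{proof}
Up to sign, $\Delta(\chi(Y))$ is the sum of the principal $2N\times2N$ minors of $\ad Y$. At a singular $Y$ the rank of $\ad Y$ is at most $2N-2$, so this function vanishes there to second order. Hence a critical point gives a multiple root of $D_b$, and $B^\circ\subset B$. Conversely, a real root makes the Hermitian element $L(\lambda)$ singular, so it gives a critical point. It therefore suffices to prove two claims.

\emph{(a) The critical set has codimension at least two in $O$.}
We prove this in the complex orbit $O_\C$ of $\nu$, and then take real points. Partition the singular elements into finitely many smooth invariant strata, each of codimension at least three. Suppose that $Y=X+\lambda\mu$ lies in a stratum. Then $\lambda\ne0$, because $X$ is regular.

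Suppose that the map $(X,\lambda)\mapsto X+\lambda\mu$ is not transverse to the stratum at this point. Then some nonzero element is orthogonal to $[\fg,X]+[\fg,Y]$. It commutes with $X$ and $Y$, hence with $\mu$, so it lies in $\fh$. Thus $X$ lies in one of the finitely many proper Levi subalgebras containing $\fh$. These meet $O_\C$ in dimension at most $2N-2$. Away from them the map is transverse. There the preimage of the strata has codimension at least three in $O_\C\times\C$, and its projection to $O_\C$ has codimension at least two.

\emph{(b) The set of $b\in\R^N$ for which $D_b$ has a non-real multiple root has codimension at least two.}
Stratify $\{\Delta=0\}$, taking $\{\ud\Delta\ne0\}$ as the open stratum. If the claim fails, there is a smooth piece of hypersurface $H\subset\R^N$ carrying a smooth non-real multiple root $z(b)$, with $c_b(z(b))$ in a single stratum. At $b\in H$ choose a covector $\xi\neq0$ on $\C^r$ that annihilates both the stratum and $c_b'(z)$. On the open stratum take $\xi=\ud\Delta$. On the others $\xi$ exists for dimension reasons. Differentiating along $H$ gives
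\[
\sum_{j,q}\xi_j z^q\,\dot b_{jq}=0\qquad\text{for all }\dot b\in T_bH .
\]
If $\xi_j\ne0$ for some $j\ge2$, the left side takes the values $\xi_jz$ and $\xi_jz^2$ on $\R^N$. These are independent over $\R$, so its kernel has codimension two, a contradiction. Otherwise the first component of $c_b'(z)$ vanishes. That component is a real linear polynomial with nonzero slope, so $z$ is real, again a contradiction.
\end{proof}

Thus $O^\circ$, $B^\circ$ and $B$ are connected, and $\Gamma$ can be computed with loops in $B^\circ$.

\medskip
{\em Actions as integrals along arcs.}
Let $b\in B^\circ$. The equation $\chi(t)=c_b(\lambda)$ defines a multivalued holomorphic function $t(\lambda)\in\fh$. On the real axis it has a \emph{principal branch} with values in $C$. At a root of $D_b$ the point $t$ lies on exactly one wall, and the local monodromy is the reflection in that wall.

A \emph{system of arcs} consists of $N$ disjoint simple arcs $\gamma_1,\dots,\gamma_N$ in the upper half plane. They join points of the negative real axis, in increasing order, to the $N$ upper roots of $D_b$. Continue the principal branch along $\gamma_k$. The \emph{label} $a_k$ is a choice of one of the two coroots that vanish on $t$ at the endpoint. Put
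\begin{equation}\label{eq:I}
I_k=\frac1\pi\,\mathrm{Im}\int_{\gamma_k}(a_k,t(\lambda))\,\frac{\ud\lambda}{\lambda},\qquad e_k=\ud I_k .
\end{equation}
The integrand is real on the real axis, so the foot of the arc may slide. The integral is half the integral over a loop around the endpoint, so $I_k$ is locally real analytic in $b$.

For $X\in O^\circ$ near $\nu$, a small disc around each $\lambda_k$ contains one conjugate pair of roots of $D_b$. The \emph{vertical system} consists of the vertical segments to the upper roots, with labels $a_k=\alpha_{i_k}^\vee$. It gives the basis in the Theorem. Recall that $V_b$ consists of the covectors at $b$ whose Hamiltonian flow on $F^{-1}(b)$ is the identity at time $2\pi$.

\begin{lemma}\label{lem:vertex}
The fibres of $F$ near $F(\nu)$ are connected, and the vertical system gives a basis of $V_b$.
\end{lemma}

\begin{proof}
The function $F_{11}=2(X,\mu)$ has its only maximum on $O$ at $\nu$. So $F^{-1}(F(\nu))=\{\nu\}$, and nearby fibres are close to $\nu$.

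On a small circle around $\lambda_k$ let $\tilde t(\lambda)$ be the branch close to $\nu+\lambda\mu$. At the right-hand real point of the circle the principal branch is $u_k^{-1}\tilde t$. Contracting the circle onto the segment between the two roots shows that
\begin{equation}\label{eq:contour}
I_k=\frac1{4\pi\ii}\oint(\beta_k^\vee,\tilde t(\lambda))\,\frac{\ud\lambda}{\lambda}.
\end{equation}
This formula extends $I_k$ to an analytic function of $F$ on a full neighbourhood of $\nu$. Perturbation theory gives
\[
\tilde t=X_\fa+\lambda\mu+\sum_{\alpha>0}\frac{|x_\alpha|^2\,\alpha}{\alpha(\nu+\lambda\mu)}+O(|x|^3).
\]
Taking the residue at $\lambda_k$, we obtain $I_k=-|x_{\beta_k}|^2/\beta_k(\nu)+O(|x|^3)$. So the linearized flow of $I_k$ rotates $x_{\beta_k}$ with unit frequency and fixes the other coordinates.

We show that the flow itself is $2\pi$-periodic, by the factorization method \cite{RS}. Near the circle write $L(\lambda)=\Ad_{g(\lambda)}\tilde t(\lambda)$, and put $M(\lambda)=-\frac\ii2\Ad_{g(\lambda)}\beta_k^\vee$. Then $[M,L]=0$, and \eqref{eq:contour} gives
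\[
\dot X=\ii[\nabla I_k,X]=\Big[\frac1{2\pi\ii}\oint M\,\ud\lambda,\ \mu\Big].
\]
Split $M=M_++M_-$, with $M_+$ holomorphic inside the circle and $M_-$ holomorphic outside and zero at infinity. Cauchy's formula for $M_-$ turns the equation of motion into $\dot L=[M_-,L]=-[M_+,L]$.

Solve $\dot g_-=M_-g_-$ and $\dot g_+=-M_+g_+$ in the complexified group, with $g_\pm=1$ at time zero. At time $\tau$ we have $L(\tau)=\Ad_{g_-}L(0)$ and $M(\tau)=\Ad_{g_-}M(0)$. Hence $g_+^{-1}g_-=\exp(\tau M(0))$. At $\tau=2\pi$ the right side equals $g\exp(-\pi\ii\beta_k^\vee)g^{-1}$.

This function extends holomorphically over the disc. Indeed, by the implicit function theorem, $L(\lambda)$ is holomorphically conjugate on the whole disc into $\fh+\C E_{\beta_k}+\C E_{-\beta_k}$. The element $\exp(-\pi\ii\beta_k^\vee)$ is central in the corresponding subgroup. It follows that $g_-(2\pi)$ is holomorphic on the Riemann sphere. So $g_-(2\pi)=1$ and $X(2\pi)=X(0)$.

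The $I_k$ therefore generate an action of an $N$-torus near $\nu$, with the standard isotropy representation. By the equivariant Darboux theorem this is the standard action on $\C^N$. Its orbits are the level sets of $(I_k)$, and its $N$-dimensional orbits are free. Each nearby fibre of $F$ is invariant and lies in such a level set, so it is one orbit. Both assertions follow.
\end{proof}

Over the connected set $B$ the map $F$ is a proper submersion. By Lemma~\ref{lem:vertex}, all its fibres there are connected.

\begin{lemma}\label{lem:upper}
At every $b\in B^\circ$, every labelled system of arcs gives a basis $e_1,\dots,e_N$ of $V_b$. The map $\partial$ and the form $S$ defined from it by \eqref{eq:S} do not depend on the system. Consequently $\Gamma\subset\mathcal G$.
\end{lemma}

\begin{proof}
Any two systems at $b$ are related by isotopies, changes of sign of labels, and elementary braid moves and their inverses. A change of sign replaces $(e_k,a_k)$ by $(-e_k,-a_k)$. This preserves $\partial$ and $S$.

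An elementary move replaces $(\gamma_k,\gamma_{k+1})$ by $(\gamma',\gamma_k)$. Here $\gamma'$ is homotopic to a loop along $\gamma_k$ around its endpoint, followed by $\gamma_{k+1}$. Let $s$ be the reflection in $a_k$. The loop replaces $t$ by $st$. So $\gamma'$ has the label
\[
a'=sa_{k+1}=a_{k+1}-na_k,\qquad n=2(a_k,a_{k+1})/(a_k,a_k)\in\Z .
\]
The loop contributes the integral of $(a',t-st)=-n(a_k,t)$ over $\gamma_k$. The rest of the path contributes the integral of $(a',st)=(a_{k+1},t)$ over $\gamma_{k+1}$. The move is therefore
\begin{equation}\label{eq:move}
(e_k,e_{k+1})\longmapsto(e',e_k),\qquad e'=e_{k+1}-ne_k .
\end{equation}
This is a unimodular change of basis. We have $\partial e'=a'$ and $S(e_k,e')=0$, so the old form $S$ is still upper triangular in the new basis. An upper triangular form is determined by its symmetrization, which here is $(\partial\,\cdot,\partial\,\cdot)$. So \eqref{eq:S} holds in the new basis.

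Along a path in $B^\circ$ the arcs can be carried continuously, and this continues the $I_k$ analytically. Local sections of the lattice bundle $V_b$ are also analytic. By Lemma~\ref{lem:vertex} and the connectedness of $B^\circ$, the $e_k$ are a basis everywhere. The map $\partial$ and the form $S$ are then parallel.
\end{proof}

We record a special case. Let $U$ be a topological disc, symmetric under conjugation, that meets $\R$ in an interval of the negative axis. Suppose that $U$ contains exactly two upper roots, and that two arcs to them within $U$ carry the same label $a$. Complete these arcs to a system whose other arcs avoid $U$. They then become consecutive arcs $\gamma_k,\gamma_{k+1}$. Put
\[
\delta_U=e_k-e_{k+1}.
\]
Now $n=2$ in \eqref{eq:move}. After the label is changed back from $-a$ to $a$, the move adds $\delta_U$ to both $e_k$ and $e_{k+1}$. So $\delta_U$ does not depend on the choice of the two arcs. A loop in $B^\circ$ that performs a half twist of these two roots within the upper half of $U$, and braids no other roots, has monodromy
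\begin{equation}\label{eq:twist}
x\longmapsto x\mp\frac{2S(x,\delta_U)}{(a,a)}\,\delta_U .
\end{equation}

\medskip
{\em Construction of the loops.}

\begin{lemma}\label{lem:loops}
Each $T_k$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Put $i=i_k$, $u=u_k$ and $\varpi=u\omega_i$. Let $\fl$ be the centralizer of $\varpi$ in $\fg$, with compact group $K_\fl$ and Weyl group $W_\fl$. Let $\fn$ be the sum of the root spaces of the roots $\gamma$ with $(\gamma,\varpi)>0$. Consider the suborbit $O_\fl=\Ad(K_\fl)\nu\subset O$. For $X\in O_\fl$ we have
\[
D=D_\fl\,R^2,\qquad R(\lambda)=\det\big(\ad L(\lambda)|_\fn\big),
\]
where $D=D_{F(X)}$, and $D_\fl$ is the product of the corresponding polynomials for the simple factors of $\fl$. For real $\lambda$ the operator $\ad L(\lambda)|_\fn$ is Hermitian. Its least eigenvalue $\varphi_X(\lambda)$ is a concave function of $\lambda$.

\emph{Step 1. The interval of positivity must close.}
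We have $u_l\omega_i=\varpi$ for $k\le l<k^+$. So all roots of $\fn$ are positive on $\nu+\lambda\mu$ for $\lambda_k<\lambda<\lambda_{k^+}$. The roots $\beta_k$ and $-\beta_{k^+}$ belong to $\fn$ and vanish at the two ends. Hence
\[
\{\varphi_\nu\ge0\}=[\lambda_k,\lambda_{k^+}],
\]
and $\fn$ contains both positive and negative roots. It follows that $\varphi_X(0)=\varphi_\nu(0)<0$ on $O_\fl$, and that $\varphi_X(\lambda)\to-\infty$ uniformly as $\lambda\to-\infty$. So the function
\[
m(X)=\max_{\lambda\le0}\varphi_X(\lambda)
\]
is continuous on $O_\fl$, and $m(\nu)>0$.

The sum of a $W_\fl$-orbit of roots of $\fn$ is a positive multiple of $\varpi$. Suppose that each orbit consisted of roots of one sign. Pairing with $\mu$ would show that this sign is the sign of $(\varpi,\mu)$ for every orbit, which is false. So there are a positive root $\gamma$ of $\fn$ and an element $w\in W_\fl$ with $w^{-1}\gamma<0$. Then $\gamma(w\nu+\lambda\mu)<0$ for all $\lambda\le0$, and so $m(w\nu)<0$.

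Apply Lemma~\ref{lem:codim} to the simple factors of $\fl$. It gives a path $X_\sigma$ in $O_\fl$, from a point very close to $\nu$ to a point close to $w\nu$, along which $D_\fl$ has no real root. Let $\sigma_*=\inf\{\sigma:m(X_\sigma)<0\}$. For $\sigma\le\sigma_*$ the set
\[
J_\sigma=\{\lambda\le0:\varphi_{X_\sigma}(\lambda)\ge0\}
\]
is a nonempty compact interval of the negative axis. It depends upper semicontinuously on $\sigma$.

\emph{Step 2. There are exactly four roots near $J_\sigma$.}
Fix $\sigma\le\sigma_*$ and write $\varphi=\varphi_{X_\sigma}$. For real $\lambda$ the element $L(\lambda)$ is regular in $\fl$. It is thus $K_\fl$-conjugate to a unique $\tilde t(\lambda)\in\fa$ on which the roots $u\alpha_j$, $j\ne i$, are positive. This point is analytic in $\lambda$. The eigenvalues of $\ad L(\lambda)$ on $\fn$ are the values on $\tilde t$ of the roots of $\fn$.

On $J_\sigma$ we have $(u\alpha_i)(\tilde t)\ge0$. So $u^{-1}\tilde t$ lies in the closure of $C$, and $\alpha_i$ is the only positive root that can vanish on it. Near $J_\sigma$ it follows that $\varphi=(u\alpha_i)(\tilde t)$ is a simple eigenvalue, and that $D$ is $\varphi^2$ times a nonvanishing function.

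If $m(X_\sigma)>0$, concavity shows that $\varphi$ has simple zeros at the two ends of $J_\sigma$ and no other zeros. If $m(X_\sigma)=0$, consider a point of $J_\sigma$. Let $v_0,v_1,\dots$ be an orthonormal eigenbasis of $\fn$ there, with eigenvalues $0=\varphi_0<\varphi_1\le\cdots$. Then
\[
0=\varphi'=\langle v_0,[\mu,v_0]\rangle,\qquad
\varphi''=-2\sum_{j\ge1}\frac{|\langle v_j,[\mu,v_0]\rangle|^2}{\varphi_j}.
\]
Since $\ad\mu$ is invertible on $\fn$, we have $[\mu,v_0]\ne0$, and so $\varphi''<0$. Thus $J_\sigma$ is a single point, and it is a double zero of $\varphi$. In both cases a thin symmetric disc $U_\sigma$ around $J_\sigma$ contains exactly four roots of $D$, counted with multiplicity.

\emph{Step 3. Transport of $\delta_k$.}
Let $X\in O^\circ$ be close to $X_\sigma$. Then $U_\sigma$ contains exactly two upper roots. The map $\fh/\langle s_i\rangle\to\fh/W$ is a local isomorphism along the image of $u^{-1}\tilde t$. So over $U_\sigma$ the curve $c_{F(X)}$ has a lift to $\fh/\langle s_i\rangle$ close to that image, and the principal branch lies over this lift. Both arcs in $U_\sigma$ can therefore be labelled by $\alpha_i^\vee$.

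The class $\delta_{U_\sigma}$ is thus defined, and it is locally constant in $X$. It does not change when the disc is shrunk around the same four roots. So the classes for nearby values of $\sigma$ agree. At the start of the path the vertical arcs can be used, and they give $\delta_k$. By Lemma~\ref{lem:codim} we may follow the path $X_\sigma$, $\sigma\le\sigma_*$, as closely as we like within $O^\circ$. This transports $\delta_k$ to $\delta_U$, where $U=U_{\sigma_*}$. In view of \eqref{eq:twist}, it remains to find a loop in $O^\circ$, arbitrarily close to $X_{\sigma_*}$, that performs the half twist in $U$ and nothing else.

\emph{Step 4. The half twist.}
By \eqref{eq:nonres}, near $\nu$ the roots of $R$ are simple. Moreover, the roots of $R$ and those coming from different simple factors of $\fl$ lie in disjoint discs. With Lemma~\ref{lem:codim}, this shows that $D_\fl R$ is squarefree on a nonempty open subset of $O_\fl$. By analyticity it is squarefree on a dense subset.

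We can therefore choose $Y\in O_\fl$ arbitrarily close to $X_{\sigma_*}$, with $m(Y)<0$ and $D_\fl R$ squarefree. The two roots of $R$ in $U$ are zeros of the analytic continuation of $\varphi_Y$. Since $\varphi_Y<0$ on $U\cap\R$, they are a non-real pair $z_0,\bar z_0$.

For each root $z$ of $R$ let $v_z$ span the kernel of $\ad(Y+z\mu)$ on $\fn$. These vectors are eigenvectors of $(\ad\mu)^{-1}\ad Y$ with distinct eigenvalues, so they are a basis of $\fn$. The kernel of $\ad(Y+z\mu)$ on the opposite subalgebra $\fn^*$ is spanned by $v_{\bar z}^{\,*}$, where $*$ denotes the Hermitian adjoint. Hence the numbers $\zeta_z=(P,v_z)$ are complex coordinates on the real space of all $P\in\fl^\perp\cap\fp$, and $(P,v_{\bar z}^{\,*})=\bar\zeta_{\bar z}$.

As $Y$ is regular, this space is tangent to $O$. Choose an analytic family $X(P)=Y+P+O(|P|^2)$ in $O$. We compute how the double root $z$ of $D$ splits. Since $D_\fl(z)\neq0$ and $z$ is a simple root of $R$, the element $Y+z\mu$ is semisimple. Exactly one pair of roots $\pm\gamma$ vanishes on it, with root vectors $v_z$ and $v_{\bar z}^{\,*}$. For $P=0$ the function $\gamma(t(\lambda))$ has a simple zero at $z$.

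Conjugate $X(P)+\lambda\mu$ holomorphically into the centralizer of $Y+z\mu$. To first order in $(\lambda-z,P)$ this is the orthogonal projection. The vector $\mu\in\fl$ contributes only to the Cartan part, and $P\in\fl^\perp$ only to the two root spaces. Hence
\[
\gamma(t)^2=\kappa'(\lambda-z)^2+\kappa''\zeta_z\bar\zeta_{\bar z}+O\big((|\lambda-z|+|P|)^3\big),\qquad\kappa'\kappa''\ne0 .
\]
So $z$ splits into two roots $p,p'$ of $D$ with
\begin{equation}\label{eq:split}
(p-p')^2=\kappa_z\,\zeta_z\bar\zeta_{\bar z}+O(|P|^3),\qquad\kappa_z\neq0 .
\end{equation}

Take $\zeta_{z_0}=\varepsilon e^{\ii\theta}$ for $0\le\theta\le2\pi$, and $\zeta_z=\varepsilon$ for all other $z$. For small $\varepsilon>0$, equation \eqref{eq:split} shows that all roots of $D$ are simple along this loop, so the loop lies in $O^\circ$. The quantity $(p-p')^2$ winds once around zero at $z_0$ and at $\bar z_0$. It does not wind at any other root of $R$. The simple roots of $D_\fl$ stay in their own small discs. So the loop performs exactly the required half twist, and $T_k^{\pm1}\in\Gamma$.
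\end{proof}

\medskip
{\em The graph of the transvections.}
From \eqref{eq:S} we find
\[
S(e_l,\delta_k)=\begin{cases}-\frac12(a_k,a_k),& l=k\text{ or }l=k^+,\\ -(a_l,a_k),&k<l<k^+,\\0,&\text{otherwise.}\end{cases}
\]
Join $k<l$ by an edge if $S(\delta_l,\delta_k)\neq0$. This happens in exactly two cases. Either $l=k^+$, or $k<l<k^+<l^+$ and the letters $i_k,i_l$ are adjacent in the Dynkin diagram. For every edge,
\begin{equation}\label{eq:edge}
\frac{4S(\delta_l,\delta_k)^2}{(a_k,a_k)(a_l,a_l)}\in\{1,2,3\}.
\end{equation}

\begin{lemma}\label{lem:graph}
This graph is connected.
\end{lemma}

\begin{proof}
Let $i$ and $j$ be adjacent letters. Suppose that no $i$ occurs between the first and the last $j$ of the word. We claim that $j$ is then a leaf of the Dynkin diagram and occurs only once.

Write $w_0=yvy'$, where $y$ and $y'$ do not involve $s_j$, and $v$ does not involve $s_i$. Let $\Psi$ be the set of roots with positive $\alpha_j$-coefficient. It is stable under $y$ and $y'$, so $yv\Psi=w_0\Psi$ consists of negative roots. Let $\beta\in\Psi$ have positive $\alpha_i$-coefficient. Then $v\beta$ has the same $\alpha_i$-coefficient, so it is a positive root. It cannot lie in $\Psi$, since $yv\beta$ is negative. The support of $v\beta$ is connected, contains $i$ and omits $j$. Thus it misses the component $\mathcal I$ of $j$ in the diagram with $i$ removed.

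Suppose that $j$ had a second neighbour $j'$. Apply the above to the roots $\alpha_i+\alpha_j$ and $\alpha_i+\alpha_j+\alpha_{j'}$. Subtracting, we see that the support of $v\alpha_{j'}$ misses $\mathcal I$. But $v$ preserves the span of the simple roots in $\mathcal I$, a contradiction. So $j$ is a leaf. Then $s_j$ commutes with every letter between its first and last occurrences. Since the word is reduced, $j$ occurs once. This proves the claim.

By the claim, any letter that occurs only once is a leaf. So the repeated letters form a connected subdiagram. The vertices of the graph belonging to one letter form a chain. If two adjacent letters $i,j$ are both repeated, the claim shows that the word contains both $iji$ and $jij$ as subsequences. It then contains $ijij$ or $jiji$, and this gives an edge between the two chains.
\end{proof}

\medskip
{\em Proof of arithmeticity.}
Related criteria for groups generated by transvections are given in \cite{Janssen,SV}. We argue directly, because the form on $V_0$ can be degenerate. We need the following theorem of Tits \cite{Tits} (see also \cite{Raghunathan}). For $h\ge2$, a subgroup of an arithmetic subgroup of $\Sp(2h,\Q)$ has finite index if it meets every root subgroup nontrivially.

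Let $E$ be a subspace of $V_0\otimes\Q$, and let $Z$ be the radical of the skew form $S$ on $E$. Let $\mathbf G_E$ be the algebraic group of all $g$ that preserve $S$ and for which $g-1$ has image in $E$. We have $S(x,v)=-S(v,x)$ whenever $v\in E$. It follows that the Lie algebra of $\mathbf G_E$ is $\mathrm{Sym}^2E$, where $v\cdot w$ acts by
\[
x\longmapsto S(x,v)w+S(x,w)v .
\]
For example, $T_k=\exp(-\delta_k\cdot\delta_k/(a_k,a_k))$.

The group $\mathbf G_E$ fixes pointwise the $S$-orthogonal complement of $E$, which contains $Z$. It maps onto $\Sp(E/Z)$. The kernel $\mathbf U_E$ is unipotent, with Lie algebra $Z\cdot E$. If $E\ne Z$, the commutator subalgebra is $Z\cdot Z$, and the abelianization of $\mathbf U_E$ is $(E/Z)\otimes Z$.

Put $\Gamma_0=\langle T_k\rangle$. Call $E$ \emph{good} if $E\neq Z$ and $\Gamma_0\cap\mathbf G_E$ has finite index in $\mathcal G\cap\mathbf G_E$. In that case $\Gamma_0$ contains a nonzero power of every rational unipotent element of $\mathbf G_E$. A subgroup of the integer points of a unipotent group has finite index if and only if it spans the abelianization. So a subspace $E\ne Z$ is good as soon as two conditions hold:
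\begin{enumerate}
\item[(A)] the image of $\Gamma_0\cap\mathbf G_E$ in $\Sp(E/Z)$ is arithmetic;
\item[(B)] the image of $\Gamma_0\cap\mathbf U_E$ spans $(E/Z)\otimes Z$.
\end{enumerate}

\begin{lemma}\label{lem:good}
If $E$ is good and $S(\delta_k,E)\neq0$, then $E'=E+\Q\delta_k$ is good.
\end{lemma}

\begin{proof}
We may assume that $\delta_k\notin E$. Let $Z'$ be the radical of $E'$.

First suppose that $S(\delta_k,Z)=0$. Then $\delta_k=w+z$, where $w\in E\setminus Z$ and $z$ is orthogonal to $E$. Thus $Z'=Z\oplus\Q z$ and $E'/Z'=E/Z$, so (A) holds for $E'$. For a suitable integer $n>0$, the group $\Gamma_0$ contains
\[
T_k^n\exp\Big(\frac{n\,w\cdot w}{(a_k,a_k)}\Big)=\exp\Big(-\frac{n\,(2w\cdot z+z\cdot z)}{(a_k,a_k)}\Big)\in\mathbf U_{E'} .
\]
Its image in the abelianization is a nonzero multiple of $w\otimes z$. The group $\Gamma_0\cap\mathbf G_E$ acts irreducibly on $E/Z$, so the conjugates of this element span $(E/Z)\otimes z$. Together with $\Gamma_0\cap\mathbf U_E$ this gives (B) for $E'$.

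Now suppose that $S(\delta_k,z)\neq0$ for some $z\in Z$. Then $Z=Z'\oplus\Q z$, and $E'/Z'$ has dimension $\dim(E/Z)+2\ge4$. Put $z'=T_kz$, so that $S(z,z')\neq0$. In $E'/Z'$, the hyperplanes orthogonal to $z$ and $z'$ are $E/Z'$ and $T_kE/Z'$. Both $E$ and $T_kE$ are good.

Choose a symplectic basis of $E'/Z'$ that contains $z$ and a multiple of $z'$. Each root subgroup is generated by an element $v\cdot w$, where $v$ and $w$ are basis vectors with $S(v,w)=0$. The two vectors lie together in one of the two hyperplanes. So the image of $\Gamma_0\cap\mathbf G_{E'}$ meets every root subgroup nontrivially, and Tits' theorem gives (A). Finally, let $z''\in Z'$ and $v\in E\setminus Z$. Then $\Gamma_0$ contains a nonzero power of $\exp(v\cdot z'')$. Its conjugates span $(E'/Z')\otimes z''$, which gives (B).
\end{proof}

\medskip
{\em Completion of the proof of the Theorem.}
The connectedness statements were proved above. Lemmas~\ref{lem:upper} and~\ref{lem:loops} give $\Gamma_0\subset\Gamma\subset\mathcal G$. The group $\mathcal G$ is the group of integer points of $\mathbf G_{V_0\otimes\Q}$. For $SU(3)$ this algebraic group is the additive group, and $\Gamma_0$ is nontrivial, so (i) holds.

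In all other cases $N-r\ge2$, and the graph has an edge $\{k,l\}$. By \eqref{eq:edge}, in a suitable basis of the plane spanned by $\delta_k$ and $\delta_l$, the maps $T_k$ and $T_l$ are
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-n&1\end{pmatrix},\qquad n\in\{1,2,3\}.
\]
These matrices generate the congruence subgroup $\Gamma_1(n)$ of $SL(2,\Z)$, so the plane is good. By Lemmas~\ref{lem:graph} and~\ref{lem:good} we can add the remaining $\delta_j$ one at a time. Hence $V_0\otimes\Q$ is good, which proves (i).

For (ii) we compute the radical of $V_0$. The $S$-orthogonal complement of $V_0$ in $V\otimes\R$ consists of the vectors $x=\sum x_ke_k$ with $S(\cdot,x)=(\partial\,\cdot,\omega)$ for some $\omega\in\fa$. Put $\omega^{(k)}=\omega-\sum_{l>k}x_la_l$. By \eqref{eq:S}, the condition on $x$ says that $x_k=2(a_k,\omega^{(k)})/(a_k,a_k)$. Equivalently, $\omega^{(k-1)}=s_{i_k}\omega^{(k)}$. Therefore
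\[
\partial x=\omega-\omega^{(0)}=\omega-w_0\omega .
\]
So the radical has dimension $r_0$, and the symplectic quotient has dimension $N-r-r_0=2h$. Statement (ii) now follows from (i) and the structure of $\mathbf G_{V_0\otimes\Q}$.

For (iii), a vector fixed by all $T_k$ is $S$-orthogonal to $V_0$. So the fixed lattice has rank at most $r$. The $r$ functions $(\alpha_i^\vee,X)$ are independent linear combinations of the $F_{j,d_j-1}$, and they generate $2\pi$-periodic flows on all of $O$. Their differentials are fixed by $\Gamma$, and hence span the fixed lattice over $\Q$. \hfill$\square$

\end{document}
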